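\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\IITT}{\ensuremath{\mathrm{IITT}}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\st}{{\star}}
\newcommand{\ap}{\,{}^{\star}}
\newcommand{\wh}{{\downarrow}}
\newcommand{\pr}{\Rrightarrow}
\newcommand{\chk}{\Longleftrightarrow}
\newcommand{\str}{\longleftrightarrow}
\newcommand{\ru}[2]{\dfrac{#1}{#2}}
\newcommand{\nru}[3]{\dfrac{#2}{#3}\,\mbox{\footnotesize(#1)}}
\newcommand{\para}[1]{\par\medskip\noindent\textit{#1.}\ }
\newcommand{\case}{\par\smallskip\noindent\textit{Case}\ }

\title{Irrelevance and Algorithmic Equality\\ without Logical Relations}
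\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Irrelevant Intensional Type Theory has predicative universes, typed
$\beta\eta$-equality, and function arguments that equality ignores. Abel and
Scherer used two Kripke logical relations to prove that its type-directed
equality algorithm is sound, complete and terminating, and hence that the
theory is decidable. We prove the same theorem, with normalization, subject
reduction and consistency, using no logical relation and no model. Injectivity
of function types follows from one simulation lemma by downward induction on
universe levels. Normal forms are obtained by hereditary substitution. The only
results we import are three textbook facts about the untyped
$\lambda$-calculus.
\end{abstract}

\section{Introduction and Related Work}

A checker for dependent types must compare programs, and it has less to do if
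it may skip arguments that serve only as evidence. Pfenning \cite{Pfe01} and
Reed \cite{Ree02} introduced a function type for such irrelevant arguments.
Abel and Scherer \cite{AS12} combined it with a hierarchy of predicative
universes and called the result \emph{Irrelevant Intensional Type Theory}
(\IITT). Their main theorem says that a type-directed algorithm decides the
equality of \IITT, so that type checking is decidable too.

The central difficulty is the injectivity of function types: if
$\Pi x{:}U.T$ equals $\Pi x{:}U'.T'$, then $U$ equals $U'$ and $T$ equals $T'$.
One would like to prove this by evaluating the types that occur in a chain of
equations. But to know that evaluation preserves typing, one already needs
injectivity. The usual way out is a logical relation, which delivers
injectivity, subject reduction and normalization together.

We observe that in \IITT{} the dependency is not circular. Say that a type has
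\emph{level} $k$ if it inhabits $\Set_k$. The level of $\Set_k$ is $k+1$, and
the level of a function type is at least that of its codomain. Hence:
\begin{quote}
\emph{If $f\,u_1\cdots u_p$ is a type of level $k$, then the type of $f$ has
level greater than $k$.}
\end{quote}
We use this twice. First, evaluating a type of level $k$ requires injectivity
only above $k$. A derivation mentions finitely many levels, so injectivity can
be proved from the top down. Second, a variable whose type has level at most
$k$ is never the head of a type of level $k$. Substituting for it therefore
leaves the outer structure of such a type alone, and normalization can be
proved much as for simple types.

After recalling the theory (Sec.~\ref{sec:iitt}) and the algorithm
(Sec.~\ref{sec:algo}), we prove injectivity (Sec.~\ref{sec:inj}), and from it
subject reduction and soundness of the algorithm (Sec.~\ref{sec:meta}).
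Normalization, consistency, termination, completeness and decidability follow
in Sec.~\ref{sec:compl}. The calculus, the algorithm and the conclusions are
those of \cite{AS12}, and we use none of its lemmas. We do not treat the
additions to \IITT{} that it discusses informally, such as large eliminations
(Sec.~\ref{sec:ext}).

\subsection*{Contribution and Related Work}

The proof in \cite{AS12} builds a semantic universe hierarchy and two Kripke
relations over it, each with its own closure properties and fundamental
theorem. In between, it shows that the algorithm is symmetric, transitive and
stable under conversion. Later work on related, mostly richer, theories has
reduced this apparatus. Abel, \"Ohman and Vezzosi \cite{AOV18} and Adjedj et
al.\ \cite{ALM+24} define one parametrized relation and instantiate it several
times. Coquand \cite{Coq19} obtains normal forms from a proof-relevant model.
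Felicissimo, Lennon-Bertrand and Leray \cite{FLL26} show by rewriting that
normal forms, together with injectivity and disjointness of type formers,
suffice to justify algorithms like the present one. Liu and Weirich
\cite{LW26} keep only an untyped logical predicate for normalization and
otherwise argue by confluence. Carneiro et al.\ \cite{CCF+26} prove injectivity
without normalization, from a domain model and a logical relation for its
adequacy.

Each of these routes to decidability has a semantic component, and our
contribution is to do without one. We never interpret a type, so there is no
fundamental theorem. Nor do we need confluence for annotated terms, or
transitivity of the algorithm. Every induction is on syntax, on a finite
derivation, or on a tuple of natural numbers.

The step we believe to be new is the induction on levels in
Sec.~\ref{sec:inj}, in which all equations at low levels are treated as opaque.
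The other ingredients are borrowed. Parallel reduction is due to Tait and
Martin-L\"of. Typed versions were used by Adams \cite{Ada06} and by Siles and
Herbelin \cite{SH12} to prove injectivity in the absence of $\eta$. Erasing
annotations to regain confluence of $\beta\eta$ is used by Geuvers
\cite{Geu92}, and we erase irrelevant arguments as Barras and Bernardo
\cite{BB08} do. Redundant premises serve us as they serve Harper and Pfenning
\cite{HP05}. Hereditary substitution comes from Watkins et al.\ \cite{WCPW02}.
Eades and Stump \cite{ES10} and Mangin and Sozeau \cite{MS15} apply it, with
measures based on levels, to Leivant's stratified System~F, and
Lemma~\ref{lem:hered} adapts that idea to dependent types. Our last step, from
normal forms to the algorithm by rewriting, is closest to \cite{LW26,FLL26}.

\section{Irrelevant Intensional Type Theory}\label{sec:iitt}

\para{Expressions and contexts}
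A \emph{mark} $\st$ is either relevant (${:}$) or irrelevant (${\div}$).
Expressions are taken up to renaming of bound variables, and $\equiv$ is their
identity.
\begin{align*}
 t,u,R,T,U &::= \Set_i \mid \Pi^{i,j}x\st U.T \mid x \mid \lambda x\st U.t
   \mid t\ap u \qquad (i,j\in\mathbb N)\\
 \Gamma,\Delta &::= \diamond \mid \Gamma.\,x\st U
\end{align*}
The $\Set_i$ are the \emph{sorts} $s$. The indices $i,j$ record the sorts of
domain and codomain, and we omit them when they play no role. The variables of
a context are distinct. The context $\Gamma^{\div}$ is $\Gamma$ with all
bindings made relevant, and $\Gamma^{:}$ is $\Gamma$.

\para{Judgements}
There are three: $\vdash\Gamma$, $\Gamma\vdash t:T$ and $\Gamma\vdash t=t':T$.
We write $\Gamma\vdash u\div U$ for $\Gamma^\div\vdash u:U$. The notation
$\Gamma\vdash u=u'\div U$ means only that $\Gamma\vdash u\div U$ and
$\Gamma\vdash u'\div U$. Finally, $\Gamma\vdash T$ and $\Gamma\vdash T=T'$ mean
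$\Gamma\vdash T:s$ and $\Gamma\vdash T=T':s$ for some $s$.

\subsection{Rules}

In rules, and in proofs by cases on rules, $P$ stands for
$\Pi^{i,j}x\st U.T$. Contexts and typing are given by
\begin{gather*}
 \ru{}{\vdash\diamond}\qquad
 \ru{\vdash\Gamma\quad\Gamma\vdash U}{\vdash\Gamma.\,x\st U}\qquad
 \nru{sort}{\vdash\Gamma}{\Gamma\vdash\Set_i:\Set_{i+1}}\qquad
 \nru{var}{\vdash\Gamma\quad(x{:}U)\in\Gamma}{\Gamma\vdash x:U}\\[1ex]
 \nru{pi}{\Gamma\vdash U:\Set_i\quad\Gamma.\,x\st U\vdash T:\Set_j}
   {\Gamma\vdash P:\Set_{\max(i,j)}}\qquad
 \nru{lam}{\Gamma.\,x\st U\vdash t:T\quad\Gamma\vdash P}
   {\Gamma\vdash\lambda x\st U.t:P}\\[1ex]
 \nru{app}{\Gamma\vdash t:P\quad\Gamma\vdash u\star U}
   {\Gamma\vdash t\ap u:T[u/x]}\qquad
 \nru{conv}{\Gamma\vdash t:T\quad\Gamma\vdash T=T'}{\Gamma\vdash t:T'}
\end{gather*}
Equality has the rules of reflexivity (for well-typed terms), symmetry,
transitivity and conversion, and the following ones. In $(\eta)$, $x$ is fresh.
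\begin{gather*}
 \nru{$\beta$}{\Gamma.\,x\st U\vdash t:T\quad\Gamma\vdash u\star U}
   {\Gamma\vdash(\lambda x\st U.t)\ap u=t[u/x]:T[u/x]}\qquad
 \nru{$\eta$}{\Gamma\vdash t:P}{\Gamma\vdash t=\lambda x\st U.\,t\ap x:P}\\[1ex]
 \nru{pi=}{\Gamma\vdash U=U':\Set_i\quad\Gamma.\,x\st U\vdash T=T':\Set_j}
   {\Gamma\vdash P=\Pi^{i,j}x\st U'.T':\Set_{\max(i,j)}}\\[1ex]
 \nru{lam=}{\Gamma\vdash U=U':\Set_i\quad\Gamma.\,x\st U\vdash T:\Set_j\quad
   \Gamma.\,x\st U\vdash t=t':T}
   {\Gamma\vdash\lambda x\st U.t=\lambda x\st U'.t':P}\\[1ex]
 \nru{app=}{\Gamma\vdash t=t':P\quad\Gamma\vdash u=u'\star U}
   {\Gamma\vdash t\ap u=t'\ap u':T[u/x]}
\end{gather*}
A typing derivation ends with the rule for the outermost constructor of its
subject, followed by conversions. We call this \emph{inversion}.

\subsection{Simple properties}

A downward induction needs a place to start. For
$d\in\mathbb N\cup\{\omega\}$, let $\IITT_d$ be the system in which each of
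(pi), (lam), (app), $(\beta)$, $(\eta)$, (pi=), (lam=) and (app=) has the
additional \emph{formation premises}
\[
 \Gamma\vdash U:\Set_i,\qquad \Gamma.\,x\st U\vdash T:\Set_j,\qquad i,j<d .
\]
All sorts remain available; only function types are bounded.

For substitutions, $\Delta\vdash\sigma:\Gamma$ means that $\vdash\Delta$ and
that $\Delta\vdash x\sigma\star U\sigma$ for all $(x\st U)\in\Gamma$. We write
$\Delta\vdash\sigma=\sigma':\Gamma$ if this holds of both $\sigma$ and
$\sigma'$, and $\Delta\vdash x\sigma=x\sigma':U\sigma$ for all relevant
$(x{:}U)\in\Gamma$. Let $J$ range over $t:T$ and $t=t':T$.

\begin{lem}[Structural properties]\label{lem:struct}
The following hold in each $\IITT_d$.
\begin{enumerate}
\item \emph{Weakening.} If $\Gamma\vdash J$, then $\vdash\Gamma$ and
 $\Gamma^\div\vdash J$, and $\Delta\vdash J$ for every well-formed $\Delta$
 that contains the bindings of $\Gamma$.
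\item \emph{Substitution.} If $\Gamma\vdash J$ and $\Delta\vdash\sigma:\Gamma$,
 then $\Delta\vdash J\sigma$.
\item \emph{Functionality.} If $\Gamma\vdash t:T$ and
 $\Delta\vdash\sigma=\sigma':\Gamma$, then
 $\Delta\vdash t\sigma=t\sigma':T\sigma$.
\item \emph{Validity.} If $\Gamma\vdash t=t':T$, then $\Gamma\vdash t:T$ and
 $\Gamma\vdash t':T$. If $\Gamma\vdash t:T$, then $\Gamma\vdash T$.
\end{enumerate}
\end{lem}
\begin{proof}
Each claim is proved by induction on derivations, in the order stated.

(1) For $\Gamma^\div$, show that all three judgements survive making any set of
bindings relevant. For $\Delta$, the first formation premise gives
$\vdash\Delta.\,x\st U$ when we pass a binder, and irrelevant arguments are
weakened from $\Gamma^\div$ to $\Delta^\div$.

(2) At a binder, the first formation premise gives $\Delta\vdash U\sigma$, so
$\sigma$ extends by $x/x$. For irrelevant arguments,
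$\Delta^\div\vdash\sigma:\Gamma^\div$ by (1). The identity substitution now
gives \emph{context conversion}: if $\Gamma\vdash U=U'$ and $\Gamma\vdash U'$,
then judgements in $\Gamma.\,x\st U$ hold in $\Gamma.\,x\st U'$.

(3) Variables and sorts are immediate, and (conv) uses (2). In the cases (pi),
(lam) and (app), the induction hypothesis for the first formation premise gives
$\Delta\vdash U\sigma=U\sigma':\Set_i$. Hence the extensions of $\sigma$ and
$\sigma'$ by $x/x$ are equal in $\Delta.\,x\st U\sigma$. Also, for an
irrelevant argument $u$, both $u\sigma$ and $u\sigma'$ have type $U\sigma$ in
$\Delta^\div$, by (2) and conversion. Conclude by the other induction
hypotheses and (pi=), (lam=) or (app=), whose formation premises come from (2).

(4) Consider equations first. For $(\beta)$ use (2), and for $(\eta)$ use (1).
The right sides of (pi=) and (lam=) are typed by context conversion, followed
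for (lam=) by conversion along (pi=). The right side of (app=) has type
$T[u'/x]$, which equals $T[u/x]$ by (3). The other cases are immediate. For
typings, (var) uses (1), (app) uses (2) on the second formation premise, and
(conv) uses the claim for equations.
\end{proof}

By (2)--(4), $\Gamma\vdash t=t':T$ and $\Delta\vdash\sigma=\sigma':\Gamma$
imply $\Delta\vdash t\sigma=t'\sigma':T\sigma$. We call this functionality as
well, and we often use Lemma~\ref{lem:struct} silently.

\begin{lem}[Bounding]\label{lem:bound}
A judgement holds in \IITT{} iff it holds in $\IITT_\omega$, iff it holds in
$\IITT_d$ for some finite $d$.
\end{lem}
\begin{proof}
In $\IITT_\omega$, the formation premises of a rule follow from its original
premises by Lemma~\ref{lem:struct}(1,4) and inversion of $\Gamma\vdash P$. So
every rule of \IITT{} is admissible there. A derivation in $\IITT_\omega$ is
finite, so it lies in some $\IITT_d$. Dropping the formation premises leads
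back to \IITT.
\end{proof}

The remaining lemmas of Sections \ref{sec:iitt} and \ref{sec:algo} hold in
every $\IITT_d$, and thus in \IITT.

\subsection{Erasure and levels}

We erase expressions to untyped $\lambda$-terms with constants $\Set_i$,
$\pi^\star_{i,j}$ and $\bullet$. Constants can be regarded as variables that
are never bound.
\begin{gather*}
 |x|=x\qquad |\Set_i|=\Set_i\qquad
 |\Pi^{i,j}x\st U.T|=\pi^\star_{i,j}\,|U|\,(\lambda x.|T|)\\
 |\lambda x{:}U.t|=\lambda x.|t|\qquad |t\,{}^{:}u|=|t|\,|u|\qquad
 |\lambda x{\div}U.t|=|t|[\bullet/x]\qquad |t\,{}^{\div}u|=|t|
\end{gather*}
Erasure commutes with substitution. Call a position in $t$ \emph{visible} if it
lies outside all $\lambda$-annotations and irrelevant arguments. The free
variables of $|t|$ are those with a visible free occurrence in $t$.

Write $\approx$ for untyped $\beta\eta$-convertibility. We use three classical
facts \cite[\S\S3.3, 8.3, 15.1]{Bar84}. Here $h,h'$ are variables or constants.
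\begin{itemize}
\item[(U1)] Both $\beta$- and $\beta\eta$-reduction are confluent. In
 particular, $h\,M_1\cdots M_p\approx h'\,N_1\cdots N_q$ implies $h\equiv h'$,
 $p=q$, and $M_r\approx N_r$ for all $r$.
\item[(U2)] If $M\approx\lambda\vec x.\,h\,\vec N$, then head $\beta$-reduction
 of $M$ terminates.
\item[(U3)] If $M\approx N$ and $N$ is $\beta$-normal, then $M$ has a
 $\beta$-normal form.
\end{itemize}

\begin{lem}[Erasure]\label{lem:erase}
If $\Gamma\vdash t:T$, then all free variables of $|t|$ are relevant in
$\Gamma$. If $\Gamma\vdash t=t':T$, then $|t|\approx|t'|$.
\end{lem}
\begin{proof}
Two inductions on derivations. By the first claim, the two sides of an
irrelevant instance of $(\beta)$ have the same erasure. So do those of an
irrelevant instance of $(\eta)$. Relevant instances erase to $\beta$- and
$\eta$-steps, and $\approx$ is a congruence closed under substitution.
\end{proof}

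\begin{lem}[Sort unicity]\label{lem:level}
If $\Gamma\vdash T:\Set_i$ and $\Gamma\vdash T:\Set_j$, then $i=j$.
\end{lem}
\begin{proof}
Let $M\sim N$ mean that $M\approx N$ after all constants $\pi^\star_{i,j}$ are
replaced by a single one. By (U1) it suffices to show that $\Gamma\vdash t:R$
and $\Gamma\vdash t:R'$ imply $|R|\sim|R'|$. We use induction on $t$. Final
conversions can be ignored by Lemma~\ref{lem:erase}. A variable, sort or
function type then has just one type. An abstraction has types $\Pi x\st U.T$
and $\Pi x\st U.T'$, where $|T|\sim|T'|$ by induction. An application $f\ap u$
has types $T[u/x]$ and $T'[u/x]$, where $T$ and $T'$ are the codomains of two
types of $f$. Induction and (U1) give $\lambda x.|T|\sim\lambda x.|T'|$, and we
apply both sides to $|u|$.
\end{proof}

So a type $T$ has a unique \emph{level} $\lev T$ in its context. Levels are
preserved by equality, weakening and substitution, and
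\[
 \lev\Set_k=k+1,\qquad \lev(\Pi^{i,j}x\st U.T)=\max(i,j).
\]
In particular $\Gamma\vdash T=T'$ is transitive, so consecutive conversions
can be merged.

\section{Algorithmic Equality}\label{sec:algo}

\para{Weak head reduction}
A \emph{neutral} $n$ is a variable, its head, applied to zero or more
arguments. A \emph{weak head normal form} (whnf) $a$ is a sort, a function
type, an abstraction or a neutral. Weak head reduction is the deterministic
relation generated by
\[
 (\lambda x\st U.t)\ap u\to t[u/x]\qquad\qquad
 \ru{t\to t'}{t\ap u\to t'\ap u}.
\]
If $t\to^*a$, we write $\wh t$ for $a$.

\begin{lem}[Shapes]\label{lem:shape}\leavevmode
\begin{enumerate}
\item Let $a,a'$ be whnfs other than abstractions with $|a|\approx|a'|$, for
 instance because they are equal. Then they are the same sort, or function
 types with the same $\st,i,j$, or neutrals with the same head.
\item Every type of a sort or function type equals a sort. Every type of an
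 abstraction equals a function type with the same mark.
\item A well-typed term that has no weak head step is a whnf.
\end{enumerate}
\end{lem}
\begin{proof}
(1) is an instance of (U1), and (2) is inversion. For (3), use induction on the
term. If $f\ap u$ has no step, then $f$ is a whnf whose type is a function type
with mark $\st$. By (1) and (2), $f$ is neutral or an abstraction with mark
$\st$, and the latter would allow a step.
\end{proof}

\begin{lem}[Evaluation]\label{lem:eval}
A weak head step from a well-typed term either preserves the erasure or
performs a head $\beta$-step on it. If $t$ and all its weak head reducts are
well typed and $|t|\approx\lambda\vec x.\,h\,\vec N$, then $\wh t$ exists.
\end{lem}
\begin{proof}
A relevant step erases to a head step. In an irrelevant step the bound variable
has no visible occurrence, by inversion and Lemma~\ref{lem:erase}. So the
erasure is unchanged and the number of visible positions drops. An infinite
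reduction would therefore contain infinitely many relevant steps, contrary to
(U2). The last term is a whnf by Lemma~\ref{lem:shape}(3).
\end{proof}

The algorithm has three kinds of query. In \cite{AS12} each is split into two
judgements, according to whether the type has been evaluated; we merge them.

\para{Type-directed equality $\Gamma\vdash t\chk t':R$}
\begin{gather*}
 \nru{A1}{\wh R\equiv\Pi x\st U.T\quad
   \Gamma.\,x\st U\vdash t\ap x\chk t'\ap x:T}{\Gamma\vdash t\chk t':R}\\[1ex]
 \nru{A2}{\wh R\equiv s\quad\Gamma\vdash t\chk t'}{\Gamma\vdash t\chk t':R}\qquad
 \nru{A3}{\wh R\text{ neutral}\quad\Gamma\vdash\wh t\str\wh t':T}
   {\Gamma\vdash t\chk t':R}
\end{gather*}
\para{Type equality $\Gamma\vdash R\chk R'$}
\begin{gather*}
 \nru{A4}{\wh R\equiv s\quad\wh R'\equiv s}{\Gamma\vdash R\chk R'}\qquad
 \nru{A5}{\Gamma\vdash\wh R\str\wh R':T}{\Gamma\vdash R\chk R'}\\[1ex]
 \nru{A6}{\wh R\equiv\Pi^{i,j}x\st U.T\quad\wh R'\equiv\Pi^{i,j}x\st U'.T'\quad
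   \Gamma\vdash U\chk U'\quad\Gamma.\,x\st U\vdash T\chk T'}
   {\Gamma\vdash R\chk R'}
\end{gather*}
\para{Structural equality $\Gamma\vdash n\str n':T$ of neutrals, with output $T$}
\begin{gather*}
 \nru{A7}{(x{:}T)\in\Gamma}{\Gamma\vdash x\str x:T}\\[1ex]
 \nru{A8}{\Gamma\vdash n\str n':R\quad\wh R\equiv\Pi x\st U.T\quad
   \Gamma\vdash u\chk u':U\text{ if $\st$ is relevant}}
   {\Gamma\vdash n\ap u\str n'\ap u':T[u/x]}
\end{gather*}
The shapes of the inputs and their whnfs select at most one rule. Its premises
are run from left to right. A query fails if no rule applies or a premise
fails.

\section{A Parallel Reduction for Injectivity}\label{sec:inj}

Fix a finite $d$. Until Theorem~\ref{thm:inj}, all judgements are those of
$\IITT_d$. For function types $P$ and $P'$, let $\Gamma\vdash P\doteq P'$ mean
that
\[
 P\equiv\Pi^{i,j}x\st U.T,\quad P'\equiv\Pi^{i,j}x\st U'.T',\quad
 \Gamma\vdash U=U':\Set_i,\quad\Gamma.\,x\st U\vdash T=T':\Set_j .
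\]
By context conversion, this is an equivalence relation on the well-formed
function types of $\Gamma$. Our goal is, for every $k$,
\[
 \Inj(k):\quad \text{for all $\Gamma,P,P'$, if }\Gamma\vdash P=P':\Set_k
 \text{ then }\Gamma\vdash P\doteq P'.
\]
Fix $k$. Call a type \emph{small} if its level is at most $k$, and \emph{large}
otherwise. Note that $\Set_k$ is large.

\subsection{Parallel steps}

The relation $\Gamma\vdash t\pr t':T$ is a typed parallel $\beta\eta$-reduction,
except that it admits arbitrary equations in the places that the evaluation of
a type of level $k$ never inspects. These are terms of small type, annotations,
irrelevant arguments, and the components of function types. Rules (P3)--(P7)
have the tacit premise $\Gamma\vdash P$, the variable $x$ is fresh in (P7), and
$\Gamma\vdash u\pr u'\div U$ means $\Gamma\vdash u=u'\div U$.
\begin{gather*}
 \nru{P1}{\Gamma\vdash t=t':T\quad T\text{ small}}{\Gamma\vdash t\pr t':T}\qquad
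 \nru{P2}{\Gamma\vdash t:T\quad t\text{ a variable or sort}}
   {\Gamma\vdash t\pr t:T}\\[1ex]
 \nru{P3}{\Gamma\vdash P\doteq P'}{\Gamma\vdash P\pr P':\Set_{\max(i,j)}}\qquad
 \nru{P4}{\Gamma\vdash U=U':\Set_i\quad\Gamma.\,x\st U\vdash t\pr t':T}
   {\Gamma\vdash\lambda x\st U.t\pr\lambda x\st U'.t':P}\\[1ex]
 \nru{P5}{\Gamma\vdash t\pr t':P\quad\Gamma\vdash u\pr u'\star U}
   {\Gamma\vdash t\ap u\pr t'\ap u':T[u/x]}\qquad
 \nru{P6}{\Gamma.\,x\st U\vdash t\pr t':T\quad\Gamma\vdash u\pr u'\star U}
   {\Gamma\vdash(\lambda x\st U.t)\ap u\pr t'[u'/x]:T[u/x]}\\[1ex]
 \nru{P7}{\Gamma\vdash t\pr t':P}{\Gamma\vdash\lambda x\st U.\,t\ap x\pr t':P}\qquad
 \nru{P8}{\Gamma\vdash t\pr t':T\quad\Gamma\vdash T=T'}{\Gamma\vdash t\pr t':T'}
\end{gather*}

\begin{lem}[Steps generate equality]\label{lem:gen}\leavevmode
\begin{enumerate}
\item If $\Gamma\vdash t:T$, then $\Gamma\vdash t\pr t:T$.
\item If $\Gamma\vdash t\pr t':T$, then $\Gamma\vdash t=t':T$.
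\item If $\Gamma\vdash t=t':T$, then $t$ and $t'$ are joined by a finite chain
 of forward and backward $\pr$-steps, all in $\Gamma$ and at type $T$.
\end{enumerate}
\end{lem}
\begin{proof}
Each by induction on the derivation. In (1), every typing rule has a
counterpart among (P2)--(P5) and (P8). In (2), rule (P6) follows from $(\beta)$
and functionality, and the other cases are direct.

In (3), chains can be reversed and concatenated, and converted by (P8). By (1),
the rules $(\beta)$, $(\eta)$ and (pi=) are single steps. For (lam=), put the
chain for the bodies under $\lambda x\st U$ by (P4), and change the annotation
in one more step. For (app=), use (P5) to follow the chain for the function
while $u$ is fixed, and then to change the argument. An irrelevant argument
changes in one step. A relevant one follows its own chain $u_0,\dots,u_p$. The
resulting steps have types $T[u_r/x]$, which equal $T[u/x]$ by (2) and
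functionality.
\end{proof}

\begin{lem}[Substitution for steps]\label{lem:prsubst}
If $\Gamma.\,x\st U\vdash t\pr t':T$ and $\Gamma\vdash u\pr u'\star U$, then
$\Gamma\vdash t[u/x]\pr t'[u'/x]:T[u/x]$.
\end{lem}
\begin{proof}
Steps are closed under context extension, by induction and
Lemma~\ref{lem:struct}(1). We prove a more general claim. Let
$\Delta\vdash\sigma=\sigma':\Gamma$, with
$\Delta\vdash y\sigma\pr y\sigma':V\sigma$ for all relevant
$(y{:}V)\in\Gamma$. Then $\Gamma\vdash t\pr t':T$ implies
$\Delta\vdash t\sigma\pr t'\sigma':T\sigma$. The lemma follows by
Lemma~\ref{lem:gen}(1,2).

Use induction on the step. For a variable in (P2), use the assumption,
inversion and (P8). In every other case, apply the same rule again. Its
equational premises follow by functionality, and substitution preserves
smallness. As in Lemma~\ref{lem:struct}(3), the equation $U\sigma=U\sigma'$
lets us extend both substitutions by $x/x$ under a binder, and gives an
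irrelevant argument $u'\sigma'$ the type $U\sigma$. For (P6), note that
$t'\sigma'[u'\sigma'/x]\equiv t'[u'/x]\sigma'$.
\end{proof}

\subsection{Simulation and injectivity}

\begin{lem}[Simulation]\label{lem:sim}
Assume $\Inj(l)$ for all $l>k$. If $\Gamma\vdash t\pr t':R$ with $R$ large, and
$t\to t_1$, then $t'\to^*t_1'$ for some $t_1'$ with
$\Gamma\vdash t_1\pr t_1':R$.
\end{lem}
\begin{proof}
By induction on the derivation of $t\pr t'$. Since $R$ is large and $t$ is an
application, the last rule is (P8), (P6) or (P5). For (P8), use the induction
hypothesis, as equal types have the same level. For (P6), take
$t_1'\equiv t'$ and use Lemma~\ref{lem:prsubst}. There remains
\[
 \ru{\Gamma\vdash f\pr f':P\qquad\Gamma\vdash u\pr u'\star U}
    {\Gamma\vdash f\ap u\pr f'\ap u':T[u/x]} .
\]
Here \emph{$P$ is large}, because $\lev P\ge\lev T=\lev T[u/x]>k$. If the weak
head step takes place in $f$, use the induction hypothesis and (P5).

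Otherwise $f\equiv\lambda x\st U_0.b$ and $t_1\equiv b[u/x]$. Remove the final
conversions from the derivation of $f\pr f'$. What remains has a large type, so
it ends in (P4) or (P7), at a type $P_0\equiv\Pi x\st U_0.T_0$ equal to $P$.
Since $P$ is large, the assumption gives $\Gamma\vdash P_0\doteq P$. Hence
\[
 \Gamma\vdash u\pr u'\star U_0\qquad\text{and}\qquad
 \Gamma\vdash T_0[u/x]=T[u/x],
\]
and it suffices to find the required step at type $T_0[u/x]$.

\case (P4). Then $f'\equiv\lambda x\st U_0'.b'$ with
$\Gamma.\,x\st U_0\vdash b\pr b':T_0$. We have $t'\to b'[u'/x]$, and
Lemma~\ref{lem:prsubst} gives $t_1\pr b'[u'/x]$.

\case (P7). Then $b\equiv g\ap x$ with $x$ not free in $g$, and
$\Gamma\vdash g\pr f':P_0$. Rule (P5) gives
$t_1\equiv g\ap u\pr f'\ap u'\equiv t'$.
\end{proof}

\begin{lem}[Descent]\label{lem:descent}
If $\Inj(l)$ holds for all $l>k$, then $\Inj(k)$ holds.
\end{lem}
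\begin{proof}
Let $\Gamma\vdash P=P':\Set_k$. By Lemma~\ref{lem:gen}, $P$ and $P'$ are joined
by a chain of steps at the large type $\Set_k$.

Let $R$ be any member of the chain. Simulation, applied repeatedly starting
from $R\pr R$, shows that all weak head reducts of $R$ have type $\Set_k$.
Since $|R|\approx|P|$, Lemma~\ref{lem:eval} shows that $\wh R$ exists and that
$|\wh R|\approx|P|$. By Lemma~\ref{lem:shape}, $\wh R$ is not an abstraction,
and hence is a function type.

Now let $R\pr R'$ be a link of the chain. Repeated simulation gives
$R'\to^*Q$ with $\Gamma\vdash\wh R\pr Q:\Set_k$. Up to conversions, only (P3)
can derive this step. So $Q$ is a function type, $Q\equiv\wh R'$, and
$\Gamma\vdash\wh R\doteq\wh R'$. As $\doteq$ is an equivalence relation,
$\Gamma\vdash P\doteq P'$.
\end{proof}

\begin{thm}[Function type injectivity]\label{thm:inj}
In \IITT, if $\Gamma\vdash P=P'$ for function types $P$ and $P'$, then
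$\Gamma\vdash P\doteq P'$.
\end{thm}
\begin{proof}
The equation holds in some $\IITT_d$ with $d$ finite. There $\Inj(k)$ is
vacuous for $k\ge d$, since no function type has such a level.
Lemma~\ref{lem:descent} gives $\Inj(k)$ for $k=d-1,\dots,0$.
\end{proof}

\section{Meta-theoretic Consequences of Injectivity}\label{sec:meta}

From now on we work in \IITT.

\subsection{Type unicity and subject reduction}

\begin{lem}[Type unicity and application]\label{lem:fun}\leavevmode
\begin{enumerate}
\item If $\Gamma\vdash t:R$ and $\Gamma\vdash t:R'$, then $\Gamma\vdash R=R'$.
\item Let $\Gamma\vdash f:\Pi x\st U.T$. If an application of $f$ to $u$ is
 well typed, then its mark is $\st$ and $\Gamma\vdash u\star U$.
\item Let $\Gamma\vdash f:\Pi x\st U.T$ with $f$ a whnf that is not neutral.
 Then $f\equiv\lambda x\st U_0.b$ with $\Gamma.\,x\st U\vdash b:T$, and
 $\Gamma\vdash f\ap u=b[u/x]:T[u/x]$ whenever $\Gamma\vdash u\star U$.
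\end{enumerate}
\end{lem}
\begin{proof}
(1) By induction on $t$, with inversion. For an abstraction, the two types of
the body are equal, so they have the same level and (pi=) applies. For an
application, the two types of the function are equal, so their codomains are
equal by injectivity, and we substitute the argument. The other cases are
immediate.

(2) By inversion, (1) and injectivity.

(3) By Lemma~\ref{lem:shape}, $f$ is an abstraction with mark $\st$. Inversion
gives $\Gamma.\,x\st U_0\vdash b:T_0$ with $\Pi x\st U_0.T_0$ equal to
$\Pi x\st U.T$. Use injectivity, context conversion and $(\beta)$.
\end{proof}

In view of (1), we may omit the type of an equation.

\begin{thm}[Subject reduction]\label{thm:sr}
If $\Gamma\vdash t:R$ and $t\to^*t'$, then $\Gamma\vdash t=t':R$.
\end{thm}
\begin{proof}
For a single step, use induction on its derivation. A redex is handled by
Lemma~\ref{lem:fun}(3), and a step in function position by (app=).
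\end{proof}

\subsection{Soundness of algorithmic equality}

Call a query $\Gamma\vdash t\chk t':R$ \emph{legal} if $t$ and $t'$ have type
$R$. A type query is legal if its two types have a common sort, and a
structural query is legal if its two neutrals are well typed.

\begin{thm}[Soundness]\label{thm:sound}
A legal query issues only legal subqueries and evaluates only well-typed terms.
If it succeeds, its two expressions are equal at the given type, the common
sort, or the returned type, respectively.
\end{thm}
\begin{proof}
We check for each rule that a subquery is legal once the earlier ones have
yielded their equations, and that all these equations imply the conclusion.
Both claims then follow by induction along the run. By subject reduction, a
well-typed term can be replaced by its whnf.

In (A1), $t\ap x$ and $t'\ap x$ have type $T$, and their equality gives $t=t'$
by (lam=) and $(\eta)$. Rules (A2), (A4) and (A7) are immediate. In (A3) and
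(A5), the returned type equals the expected one by type unicity. In (A6), $U$
and $U'$ have sort $\Set_i$ by inversion. Once $U=U'$, both $T$ and $T'$ have
sort $\Set_j$ in $\Gamma.\,x\st U$ by context conversion, and (pi=) concludes.
In (A8), the first premise gives $\Gamma\vdash n=n':\Pi x\st U.T$. So
$\Gamma\vdash u\star U$ and $\Gamma\vdash u'\star U$ by Lemma~\ref{lem:fun}(2),
and (app=) concludes.
\end{proof}

\begin{rem}
As printed in \cite[Sec.~3]{AS12}, rule (A6) binds $x$ relevantly whatever
$\st$ is; the proofs there use $x\st U$, as we do. The two versions have the
same runs on legal queries. Marks in the context are consulted only by (A7),
and that test never fails on a well-typed variable.
\end{rem}

\section{Hereditary Substitution for Completeness}\label{sec:compl}

\subsection{Normalization and consistency}

\emph{Normal} expressions $v$ and normal neutrals $m$ are given by
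\[
 v::=s\mid\Pi^{i,j}x\st v.v'\mid\lambda x\st U.v\mid m
 \qquad\qquad
 m::=x\mid m\,{}^{:}v\mid m\,{}^{\div}u ,
\]
where $U$ and $u$ are arbitrary. Their erasures are $\beta$-normal. We count
the outermost function types of level $k$ in an expression by
\[
 w_k(\Pi^{i,j}x\st U.T)=1+w_k(U)+w_k(T)\quad\text{if }\max(i,j)=k,
\]
and $w_k(t)=0$ in all other cases. The \emph{rank} of a normal type $A$ of
level $k$ is $\rk A=(k,w_k(A))$. Ranks are ordered lexicographically, so the
domain and codomain of a normal function type have smaller rank than the type
itself. For example, $\Pi X{:}\Set_0.\,\Pi y{:}X.X$ has rank $(1,1)$. Its
instances can be arbitrarily long, but they have level $0$.

\begin{lem}[Hereditary substitution]\label{lem:hered}
Let $\Gamma.\,x\st U.\,\Theta\vdash t:T$ and $\Gamma\vdash u\star U$, where $t$
and $U$ are normal, and $u$ is normal if $\st$ is relevant. Put
$\Delta=\Gamma.\,\Theta[u/x]$. Then there is a normal $t^\circ$ such that
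\begin{enumerate}
\item $\Delta\vdash t[u/x]=t^\circ:T[u/x]$, and
\item if $t$ is a type, then $w_k(t^\circ)=w_k(t)$ for all $k\ge\lev U$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction on $\rk U$, with a side induction on $t$.

\case $t$ is not a neutral with head $x$. Apply the side hypothesis to the
domain and codomain of a function type, to the body of an abstraction, or to
the relevant arguments of a neutral. Substitute $u$ in the remaining parts and
reassemble. The result is normal, and the congruence rules give (1). Claim (2)
follows from the side hypothesis if $t$ is a function type. Otherwise both
sides are $0$.

\case $t$ is a neutral with head $x$. Then $x$ is relevant, so $u$ is normal.
Treating the arguments as before gives
$\Delta\vdash t[u/x]=u\,e_1\cdots e_p$, where we suppress the marks and each
relevant $e_r$ is normal. For $r=0,\dots,p$ we construct normal $f_r$ and $A_r$
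with
\[
 \Delta\vdash u\,e_1\cdots e_r=f_r:A_r\qquad\text{and}\qquad\rk A_r\le\rk U .
\]
Start with $f_0\equiv u$ and $A_0\equiv U$. Let $r<p$, and write $e$ for
$e_{r+1}$. The normal type $A_r$ equals a function type, so by
Lemma~\ref{lem:shape} it is one, say $\Pi y\st'V.W$. By
Lemma~\ref{lem:fun}(2), $e$ is applied with mark $\st'$ and
$\Delta\vdash e\star'V$. Since $\rk V<\rk A_r\le\rk U$, the main hypothesis
applies to the substitution of $e$ for $y$.

Applied to $W$, it yields a normal $A_{r+1}$ equal to $W[e/y]$. If
$\lev W<\lev A_r$, then $\rk A_{r+1}<\rk A_r$ at once. Otherwise
$\lev W=\lev A_r\ge\lev V$, and (2) gives $\rk A_{r+1}=\rk W<\rk A_r$.

If $f_r$ is neutral, let $f_{r+1}$ be $f_r\,e$. Otherwise, by
Lemma~\ref{lem:fun}(3), $f_r$ is an abstraction with a normal body $b$, and
$f_r\,e=b[e/y]$. The main hypothesis, applied to $b$, yields $f_{r+1}$.

Now $t^\circ\equiv f_p$ satisfies (1). For (2), let $t$ be a type of level $j$.
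Then $A_p$ equals $\Set_j$ by type unicity, so $j+1=\lev A_p\le\lev U\le k$.
Thus $t^\circ$ has level $j<k$, and $w_k(t^\circ)=0=w_k(t)$.
\end{proof}

\begin{thm}[Normalization]\label{thm:norm}
If $\Gamma\vdash t:R$, then $\Gamma\vdash t=v:R$ for some normal $v$. Moreover,
$|t|$ has a $\beta$-normal form, $\wh t$ exists, and $\Gamma\vdash t=\wh t:R$.
\end{thm}
\begin{proof}
We find $v$ by induction on the typing derivation in $\IITT_\omega$. All cases
but (app) follow by congruence or conversion. Consider $f\ap u$ with
$f:\Pi x\st U.T$. The first formation premise provides an induction hypothesis
for $U$. So we may replace $U$, $f$ and, if it is relevant, $u$ by equal normal
expressions. If $f$ is now neutral, the application is normal. Otherwise use
Lemmas \ref{lem:fun}(3) and~\ref{lem:hered}.

Since $|t|\approx|v|$ and $|v|$ is $\beta$-normal, the other claims follow from
(U3), subject reduction and Lemma~\ref{lem:eval}.
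\end{proof}

\begin{cor}[Consistency]
There is no $t$ with $X{:}\Set_0\vdash t:X$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:shape}, $\wh t$ would be neutral. Its head is $X$, which
cannot be applied because $\Set_0$ equals no function type. So $X$ would have
type $X$, and $X$ would equal $\Set_0$, contrary to Lemma~\ref{lem:shape}(1).
\end{proof}

\subsection{Completeness and decidability}

For well-typed $t$, let $\|t\|$ be the size of the $\beta$-normal form of
$|t|$, and let $\#t$ be the number of occurrences of constants
$\pi^\star_{i,j}$ in that normal form. Weak head steps change neither number.
Hence $\wh R\equiv\Pi x\st U.T$ implies $\#R=1+\#U+\#T$. Moreover, equal types
have the same value of $\#$. Indeed, an $\eta$-step preserves both
$\beta$-normality and the occurrences of constants, so by (U1) convertible
$\beta$-normal forms have a common $\eta$-reduct and the same count.

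\begin{lem}[Termination and success]\label{lem:term}
A legal query $\Gamma\vdash t\chk t':R$ terminates. It succeeds if
$|t|\approx|t'|$.
\end{lem}
\begin{proof}
By Theorems \ref{thm:sound} and \ref{thm:norm}, all subqueries are legal and
all evaluations terminate. A type query at sort $s$ behaves like the
type-directed query at $s$, so we treat it as one. We use lexicographic
induction on $(\|t\|,\#R)$. Lemma~\ref{lem:shape} is used throughout to tell
shapes apart.

\case $\wh t\equiv\lambda x\st U_0.b$. Then $\wh R\equiv\Pi x\st U.T$, and (A1)
applies. Since $t\ap x\to^*b$, we have $\|t\ap x\|\le\|t\|$. Also $\#T<\#R$,
and $|t|\approx|t'|$ implies $|t\ap x|\approx|t'\ap x|$. The induction
hypothesis gives both claims.

\case $\wh t$ is a sort or a function type. Then $\wh R$ is a sort, and
$\wh t'$ is not an abstraction. If neither (A4) nor (A6) matches, the query
fails, and $|t|\not\approx|t'|$. If (A4) matches, it succeeds. If (A6) matches,
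the domain $U$ and codomain $T$ of $\wh t$ satisfy $\|U\|,\|T\|<\|t\|$, so both
subqueries fall under the induction hypothesis. By (U1), $|t|\approx|t'|$
implies $|U|\approx|U'|$ and $|T|\approx|T'|$.

\case $\wh t$ is neutral. Rule (A1) is applied at most $\#R$ times. It
introduces variables $x_1,\dots,x_p$ whose types satisfy $\#U_q<\#R$, and it
stops at a type whose whnf $B$ is a sort or neutral. The algorithm then
compares
\[
 n\equiv\wh(t\,\vec x)\equiv(\wh t)\,\vec x
 \qquad\text{and}\qquad n'\equiv\wh(t'\,\vec x),
\]
which both have type $B$. If $|t|\approx|t'|$, then $|n|\approx|n'|$. If $n'$
is not neutral, it is a sort or a function type. Then the query fails, and
$|n|\not\approx|n'|$. So let $n'$ be neutral.

Every legal query $c\chk c':C$ in which $c$ is a relevant argument of $n$ falls
under the induction hypothesis. Either $c$ is an argument of $\wh t$, and then
$\|c\|<\|t\|$. Or $c$ is some $x_q$, and then $\|c\|=1\le\|t\|$ and
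$\#C=\#U_q<\#R$ by type unicity. The query $n\str n'$ descends through the
applications of $n$ and issues at most one such query for each. So it
terminates.

Suppose $|n|\approx|n'|$. By (U1), $n$ and $n'$ have the same head, and their
corresponding relevant arguments have convertible erasures. We derive
$n\str n'$ from the head outwards, starting with (A7). Suppose that
$n_r\str n_r':R_r$ for the prefixes with $r$ arguments. By soundness, both
prefixes have type $R_r$. If $\wh R_r$ is not a function type, neither prefix
can be applied, so they are $n$ and $n'$, and we are done. If
$\wh R_r\equiv\Pi y\st V.W$, neither prefix has type $B$, so both have a next
argument. By Lemma~\ref{lem:fun}(2), both arguments have mark $\st$ and type
$V$. If they are relevant, they correspond to each other, because all earlier
marks agree. Their comparison then succeeds by the induction hypothesis. For
either mark, (A8) extends the derivation.
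\end{proof}

\begin{thm}[Correctness of algorithmic equality]\label{thm:main}
Let $\Gamma\vdash t:R$ and $\Gamma\vdash t':R$. The query
$\Gamma\vdash t\chk t':R$ terminates, and the following are equivalent.
\begin{enumerate}
\item $\Gamma\vdash t=t':R$.
\item $|t|\approx|t'|$.
\item $\Gamma\vdash t\chk t':R$.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{lem:erase} leads from (1) to (2). Lemma~\ref{lem:term} gives
termination and leads from (2) to (3). Theorem~\ref{thm:sound} leads from (3)
to (1).
\end{proof}

By validity, (1) already implies the typing hypotheses. So every derivable
equation is accepted by the algorithm.

\begin{thm}[Decidability of \IITT]
The judgements $\vdash\Gamma$, $\Gamma\vdash t:T$ and $\Gamma\vdash t=t':T$ are
decidable.
\end{thm}
\begin{proof}
First let $\Gamma$ be well formed, with the levels of its entries known. By
recursion on $t$ we \emph{infer} a type of $t$ together with its level, or
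fail. To \emph{check} $t$ against a type of known level, we infer a type,
compare the levels, and apply Theorem~\ref{thm:main} to the two types. To
\emph{find the level} of $U$, we infer a type for $U$ and require its whnf to
be some $\Set_i$. Inference proceeds as follows.
\begin{itemize}
\item For $x$, return its entry in $\Gamma$, which must be relevant.
\item For $\Set_i$, return $\Set_{i+1}$, of level $i+2$.
\item For $\Pi^{i,j}x\st U.T$, check $U$ against $\Set_i$, and then $T$ against
 $\Set_j$ in $\Gamma.\,x\st U$. Return $\Set_{\max(i,j)}$, of level
 $\max(i,j)+1$.
\item For $\lambda x\st U.b$, find the level $i$ of $U$. Infer a type $T$, of
 level $j$, for $b$ in $\Gamma.\,x\st U$. Return $\Pi^{i,j}x\st U.T$, of level
 $\max(i,j)$.
\item For $f\ap u$, infer a type for $f$, whose whnf must be some
 $\Pi^{i,j}x\st U.T$. Check $u$ in $\Gamma^\star$ against $U$, which has level
 $i$. Return $T[u/x]$, of level $j$.
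\end{itemize}
By induction on $t$, the typing rules and subject reduction justify every
returned type. So all evaluations and equality queries have well-typed inputs
and terminate. By inversion and Lemmas \ref{lem:shape} and \ref{lem:fun}, no
test fails if $t$ is typable. By type unicity, checking is correct as well.

On arbitrary input, decide $\vdash\Gamma$ by finding the levels of its entries
from left to right. Then find the level of $T$ and check $t$ against $T$. For
an equation, check $t'$ too and apply Theorem~\ref{thm:main}.
\end{proof}

\section{Extensions}\label{sec:ext}

Abel and Scherer remark that their models can accommodate features that \IITT{}
lacks. Our argument does not carry over to these as it stands. With large
eliminations, a boolean of level $0$ can determine the head of a type of any
level. Evaluation of a type then inspects terms of small type, which breaks the
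proofs of Lemmas \ref{lem:sim} and~\ref{lem:hered}. With an extensional unit
type, distinct variables can be equal, so Lemma~\ref{lem:erase} fails. We also
use that the universes of \IITT{} are not cumulative, since levels must be
unique. For theories with such features, the semantic methods cited in the
introduction keep their advantage.

\section{Conclusions}

We have proved that the equality algorithm of \IITT{} is sound, complete and
terminating, and that \IITT{} is normalizing, consistent and decidable. The
universe levels do the work for which \cite{AS12} uses two Kripke models.
Induction down the levels separates injectivity from subject reduction, and
induction up the levels yields normal forms. The proof also describes equality
exactly: two terms of the same type are equal if and only if their erasures are
$\beta\eta$-convertible.

\end{document}
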